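\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}

\title{On the threshold in the $d$-degree Erd\H os--Ko--Rado Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Zhang proved that if $k>d\ge2$ and $n\ge 2k+2d-3$, then for every intersecting family of $k$-subsets of $\{1,\dots,n\}$, some $d$-set lies in at most $\binom{n-d-1}{k-d-1}$ members. They conjectured that $n\ge 2k+1$ suffices. We prove the bound for $n\ge 2k+C\min\{d/\log k,\,(k-d)\log^2k\}$, where $C$ is an absolute constant, and show that it fails for $2k<n\le 2k+d(k-d)/(100k\log k)$. Thus the best possible replacement for $2d-3$ has order $d/\log d$. For large $k$, the conjecture is true when $d\le(\log k)/C$ and false whenever $200\log k\le d<k$.
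\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $\binom{[n]}k$ be the collection of its $k$-subsets. A family $\F\subset\binom{[n]}k$ is {\it intersecting} if no two of its members are disjoint. By the Erd\H os--Ko--Rado (EKR) Theorem \cite{ekr}, when $n\ge2k$ no such family is larger than a {\it star}, which consists of all $k$-sets through one point.

The {\it minimum $d$-degree} $\delta_d(\F)$ is the least number of members of $\F$ that contain a $d$-subset of $[n]$. For $1\le d<k$, it is natural to ask whether stars also maximize this quantity, that is, whether every intersecting family satisfies
\begin{equation}\label{ekr}
\delta_d(\F)\le\binom{n-d-1}{k-d-1}.
\end{equation}

Huang and Zhao \cite{hzhao} proved \eqref{ekr} for $d=1$ and $n\ge2k+1$. Kupavskii \cite{kup} proved it for $n\ge2k+3d/(1-d/k)$, and suggested that $n-2k$ need only exceed an absolute constant. Huang and Zhang \cite{hz} obtained the range $n\ge2k+2d-3$ for $d\ge2$, and conjectured that \eqref{ekr} holds for all $n\ge2k+1$. More recently, as reported in \cite{jxx}, Gan, Han and Im proved \eqref{ekr} for $n\ge2k+\sqrt{2k}+O(1)$ when $d=k-1$, and for $n\ge2k+7k^{2/3}+O(k^{1/3})$ when $d=k-2$. The analogue of the conjecture for vector spaces is known to be true \cite{sz,jxx}.

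Our main result improves these ranges. All logarithms are natural.

\begin{theorem}\label{thm_main}
There is an absolute constant $C>0$ such that for $k>d\ge1$, every intersecting family $\F\subset\binom{[n]}k$ satisfies \eqref{ekr} in each of the following cases:
\begin{enumerate}
\item[(i)] $d\ge2$ and $n\ge2k+d-1$;
\item[(ii)] $n\ge2k+Cd/\log k$;
\item[(iii)] $n\ge2k+C(k-d)\log^2k$.
\end{enumerate}
\end{theorem}

Part (i) improves the theorem of Huang and Zhang for every $d\ge3$, and part (iii) improves both results of Gan, Han and Im for large $k$. In the other direction, the statements proposed by Kupavskii and by Huang and Zhang are both false.

\begin{theorem}\label{thm_con}
There is an intersecting family $\F\subset\binom{[n]}k$ violating \eqref{ekr} in each of the following cases:
\begin{enumerate}
\item[(i)] $k>d\ge1$ and $2k<n\le2k+\dfrac{d(k-d)}{100k\log k}$;
\item[(ii)] $k$ is sufficiently large, $200\log k\le d<k$ and $n=2k+1$.
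\end{enumerate}
\end{theorem}

For example, \eqref{ekr} fails for $(n,k,d)=(8001,4000,2000)$. Let $t(k,d)$ be the least positive integer $t$ such that \eqref{ekr} holds for all $n\ge2k+t$ and all intersecting $\F\subset\binom{[n]}k$. The two theorems immediately give the following. For the second assertion in (a), the lower bound comes from $k=2d$.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] For fixed $\varepsilon>0$ and $1\le d\le(1-\varepsilon)k$, we have $t(k,d)=\Theta(\lceil d/\log k\rceil)$. Also $\max_{k>d}t(k,d)=\Theta(d/\log d)$ for $d\ge2$.
\item[(b)] For all $k>d\ge1$, with $D=\min\{d,k-d\}$, we have $D/(200\log k)<t(k,d)=O(D\log^2k)$.
\item[(c)] For large $k$, we have $t(k,d)=1$ if $d\le(\log k)/C$, and $t(k,d)>1$ if $200\log k\le d<k$.
\end{enumerate}
\end{corollary}

Section \ref{sec_pre} collects the tools and outlines the argument. Theorem \ref{thm_main} is proved in Section \ref{sec_main}, and Theorem \ref{thm_con} in Section \ref{sec_con}. Section \ref{sec_rem} discusses what remains open, and one elementary inequality is postponed to Appendix \ref{app}.

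\section{Notations and preparations}\label{sec_pre}

We write $(x)_i=x(x-1)\cdots(x-i+1)$, and abbreviate $A\cup\{x\}$ and $A\setminus\{x\}$ to $A+x$ and $A-x$. For $\A\subset\binom{[m]}\ell$, let $\mu(\A)=|\A|/\binom m\ell$ be its density. Its {\it upper shadow} $\nabla\A$ consists of the $(\ell+1)$-sets containing a member of $\A$. The {\it link} $\A(S)=\{A\setminus S:S\subset A\in\A\}$ is regarded as a family on $[m]\setminus S$. Thus \eqref{ekr} says that $\mu(\F(S))\le\frac{k-d}{n-d}$ for some $d$-set $S$.

We use two consequences of the Kruskal--Katona Theorem.

\begin{lemma}\label{lem_kk}
Let $\A\subset\binom{[m]}\ell$ with $1\le\ell\le m-2$.
\begin{enumerate}
\item[(a)] If $\mu(\A)>\ell/m$, then $\mu(\nabla\A)>(\ell+1)/m$.
\item[(b)] If $0\le u\le\ell$ and $\mu(\A)\le(\ell)_u/(m)_u$, then $\mu(\nabla\A)\ge\frac{\ell+1}{\ell+1-u}\,\mu(\A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
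We may write $|\A|=\binom z{m-\ell}$ for a real $z\ge m-\ell$. Lov\'asz's form of the Kruskal--Katona Theorem \cite[Problem 13.31]{lov}, applied to the complements, gives $|\nabla\A|\ge\binom z{m-\ell-1}=\frac{m-\ell}{z-m+\ell+1}|\A|$. The hypotheses of (a) and (b) say that $z>m-1$ and $z\le m-u$, respectively.
\end{proof}

Inner products and norms of functions on $\binom{[m]}\ell$ refer to the uniform probability measure, and $\|\cdot\|=\|\cdot\|_2$. Let $\tau_{xy}$ be the operator that transposes the points $x$ and $y$, and put $\cL=\frac1m\sum_{x<y}(1-\tau_{xy})$. For $1\le\ell\le m/2$, the space of functions is an orthogonal sum $E_0\oplus\cdots\oplus E_\ell$ with the following properties (see \cite{fil}).
\begin{itemize}
\item $E_i$ is spanned by the functions $\chi(A)=\prod_{j=1}^i(1_{a_j\in A}-1_{b_j\in A})$, where $a_1,b_1,\dots,a_i,b_i$ are distinct. In particular, it is invariant under permutations of $[m]$.
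\item $\cL$ acts on $E_i$ as multiplication by $i(m+1-i)/m$. For $i\ge1$ this lies between $1+\frac{i-1}2$ and $i$.
\end{itemize}
We denote by $f_i$ the projection of $f$ onto $E_i$. The second property gives the Poincar\'e inequality
\begin{equation}\label{poin}
\Var f\le\langle f,\cL f\rangle=\frac1{2m}\sum_{x<y}\|f-\tau_{xy}f\|^2,
\end{equation}
which extends to all $0\le\ell\le m$ by complementation.

Lee and Yau \cite[Theorem 5]{ly} proved the log-Sobolev inequality $\operatorname{Ent}(f^2)\le O(\log(m/\ell))\langle f,\cL f\rangle$ for $1\le\ell\le m/2$; see \cite{sal} for this normalization. By \cite[Theorem 3.5]{dsc}, there is consequently an absolute constant $B$ such that $\|e^{-B\log(m/\ell)\cL}f\|_4\le\|f\|$ for all $f$. Hence
\begin{equation}\label{hyp}
\|g\|_4\le(m/\ell)^{Bj}\|g\|\qquad\text{for } g\in E_0\oplus\cdots\oplus E_j.
\end{equation}

We also use the Chernoff bounds $\PP(X\le\E X/2)\le e^{-\E X/8}$ and $\PP(X\ge2\E X)\le e^{-\E X/3}$, valid when $X$ is hypergeometric or a sum of independent indicators \cite[Chapter 2]{jlr}.

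Part (i) of Theorem \ref{thm_main} is a spectral argument in the manner of \cite{hzhao,hz}, with the degree condition used linearly instead of quadratically. For part (ii), we start from the sets of size about $n/2$ that contain a member of $\F$, and descend one level at a time. Each descent allows us to add many points to a set of small degree. For part (iii), we show that a counterexample has to resemble a star locally, and then that its local distance from a star can be squared repeatedly.

\section{The main theorem}\label{sec_main}

We begin with the explicit range, which also disposes of small $k$ and large $n$ in the other two parts.

\begin{proof}[Proof of Theorem \ref{thm_main}(i)]
Let $q=\frac{k-d}{n-d}$, and suppose that $\mu(\F(S))>q$ for every $d$-set $S$. For $j\in\{d,k\}$, define an operator $T_j$ as follows. Given a $k$-set $A$, choose a uniform $j$-set $S$ disjoint from $A$ and then a uniform $k$-set $A'\supset S$, and put $T_jf(A)=\E f(A')$. For the functions $\chi$ spanning $E_i$, symmetry within the pairs $\{a_1,b_1\},\dots,\{a_i,b_i\}$ gives
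$$\E[\chi(A')\mid S]=\frac{(n-k)_i}{(n-j)_i}\chi(S),\qquad \E\chi(S)=(-1)^i\frac{(j)_i}{(n-k)_i}\chi(A).$$
So $T_d$ and $T_k$ act on $E_i$ by the scalars
$$\theta_i=(-1)^i\frac{(d)_i}{(n-d)_i}\qquad\text{and}\qquad\lambda_i=(-1)^i\frac{(k)_i}{(n-k)_i}.$$

We claim that $\theta_i\le q+(1-q)\lambda_i$ for $0\le i\le k$. For even $i$ this holds because $\theta_i\le\lambda_i\le1$. For odd $i$, after multiplication by $n-d$, it is Lemma \ref{lem_tech}.

Let $h$ be the indicator function of $\F$. Since $\F$ is intersecting, $\langle h,T_kh\rangle=0$, so the claim gives $\langle h,T_dh\rangle\le q\|h\|^2$. This is impossible, as $T_dh>q$ everywhere and $h\ne0$.
\end{proof}

The key to part (ii) is the following degree version of Lemma \ref{lem_kk}(a). Its closest relative is the robust Kruskal--Katona theorem of O'Donnell and Wimmer \cite{ow}. Step 2 below adapts the proof of Friedgut's junta theorem \cite{kkl,fri}, which was extended to uniform families in \cite{wim,fil}. The averaging in Step 5 is due to Kupavskii \cite{kup}.

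\begin{lemma}\label{lem_key}
There is an absolute constant $c>0$ with the following property. Let $\ell,m,r$ be positive integers with $\ell\le m/2$ and $(m/\ell)^r\le m^c$. If $\A\subset\binom{[m]}\ell$ satisfies
$$\mu(\A)+\mu(\nabla\A)\le\frac{2\ell+1}m,$$
then $\mu(\A(S))\le\frac{\ell-r}{m-r}$ for some $r$-set $S$.
\end{lemma}
\begin{proof}
Put $p=\ell/m$, $q=\frac{\ell-r}{m-r}$, $V=p(1-p)$ and $Z=p^{-r}$. Then $Z\ge\max\{2,r,1/p\}$ and $m\ge Z^{1/c}$. By taking $c$ small, we may assume that $m$ and $\ell$ exceed any fixed power of $Z$. The letter $\xi$ stands for a quantity, possibly different at each occurrence, with $|\xi|\le Z^{O(1)}m^{-1/6}$. The implied constant does not depend on $c$.

Suppose that $\mu(\A(S))>q$ for all $r$-sets $S$. Let $a=\mu(\A)$ and $I=m(\mu(\nabla\A)-a)\ge0$. Averaging over $S$ gives $a>q$. Since $m(p-q)=r(1-q)$, the hypothesis yields
\begin{equation}\label{eqI}
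I-1\le2m(p-a)\le2r,\qquad|a-p|\le r/m.
\end{equation}

\medskip\noindent{\it Step 1: influences.}
For a point $x$, choose a uniform $\ell$-set $A\ni x$ and a uniform $y\notin A$, and let $A'=A-x+y$. Define
$$u_x=\PP(A\in\A,\,A'\notin\A),\qquad v_x=\PP(A\notin\A,\,A'\in\A),\qquad z_x=u_x-v_x.$$
Thus $z_x$ is the density of $\A$ among the sets containing $x$, minus its density among the sets avoiding $x$. In particular $\sum_xz_x=0$.

The event defining $v_x$ implies that $A\notin\A$ and $A+y\in\nabla\A$. Without the condition $x\in A$, the latter event has probability $I/m$. Therefore
\begin{equation}\label{eqv}
v_x\le I/\ell,\qquad\sum_xu_x=\sum_xv_x\le I.
\end{equation}

Let $f$ be the indicator function of $\A$, and let $e_{xy}=\|f-\tau_{xy}f\|^2$. Then
\begin{equation}\label{eqe}
\sum_{y\ne x}e_{xy}=2mV(u_x+v_x),\qquad\text{so}\qquad\langle f,\cL f\rangle\le VI.
\end{equation}
Write $w_i=\|f_i\|^2/V$ and $\Delta=\sum_{i\ge2}\frac{i-1}2w_i$. We have $\sum_{i\ge1}w_i=a(1-a)/V=1+\xi$, so the eigenvalues of $\cL$ give
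\begin{equation}\label{eqD}
\Delta\le I-1+\xi.
\end{equation}

\medskip\noindent{\it Step 2: the influential points.}
Let $J=\{x:u_x+v_x\ge m^{-1/3}\}$, so that $|J|\le2Im^{1/3}\le m/2$. We claim that
\begin{equation}\label{eqJ}
\sum_{x\in J}z_x\ge1-\frac\Delta{4r}-\xi.
\end{equation}
For distinct $x,y,z$, the identity $\tau_{xy}=\tau_{xz}\tau_{yz}\tau_{xz}$ gives $e_{xy}\le2e_{xz}+e_{yz}$. Averaging over $z$ and using \eqref{eqe}, we get $e_{xy}\le2m^{-1/3}$ whenever $x,y\notin J$.

Let $g=\sum_{i\le8r}f_i$. The function $g-\tau_{xy}g$ is the projection onto $E_0\oplus\cdots\oplus E_{8r}$ of $f-\tau_{xy}f$, which takes values in $\{0,\pm1\}$. By H\"older's inequality and \eqref{hyp},
$$\|g-\tau_{xy}g\|^2\le e_{xy}^{3/4}\|g-\tau_{xy}g\|_4\le e_{xy}^{3/4}Z^{8B}\|g-\tau_{xy}g\|.$$
Hence $\|g-\tau_{xy}g\|^2\le Z^{16B}e_{xy}^{3/2}$.

Let $P$ be the orthogonal projection that averages over all permutations of $[m]\setminus J$. Applying \eqref{poin} with $A\cap J$ fixed, we obtain
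$$\|g-Pg\|^2\le\frac1m\sum_{\substack{x<y\\x,y\notin J}}\|g-\tau_{xy}g\|^2\le Z^{16B}\sqrt2\,m^{-1/6}\cdot2VI=\xi.$$
Since $P$ preserves each $E_i$, it follows that
$$\Var Pf\ge\Var Pg=\Var g-\|g-Pg\|^2\ge V\Big(1-\frac\Delta{4r}-\xi\Big).$$

On the other hand, let $\cL_J$ be the part of the sum defining $\cL$ that comes from pairs meeting $J$. It is positive semidefinite, commutes with $P$, and satisfies $\cL Pf=\cL_JPf$. So
$$\Var Pf\le\langle Pf,\cL_JPf\rangle\le\langle f,\cL_Jf\rangle\le V\sum_{x\in J}(z_x+2v_x).$$
As $\sum_{x\in J}v_x\le|J|I/\ell=\xi$, this proves \eqref{eqJ}.

\medskip\noindent{\it Step 3: the degree condition.}
For a uniform $r$-set $S$, let $\psi(S)=\mu(\A(S))-q\in[0,1]$. Then $\E\psi=a-q$, and
$$\E[\psi\mid x\in S]=a+(1-p)z_x-q\ge(1-p)z_x.$$
Multiply the inequality $|S\cap J|\le1+\binom{|S\cap J|}2$ by $m\psi$ and take expectations. This gives
$$r(1-p)\sum_{x\in J}z_x\le m(a-q)+\frac{r^2|J|^2}m=m(a-q)+\xi.$$
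Since $m(p-q)=r(1-p)+\xi$, inequality \eqref{eqJ} now implies $m(p-a)\le\Delta/4+\xi$. Together with \eqref{eqI} and \eqref{eqD}, we get
$$\Delta\le I-1+\xi\le\Delta/2+\xi.$$
Consequently $\Delta=\xi$, $I\le1+\xi$ and $w_1\ge1-\xi$.

\medskip\noindent{\it Step 4: $\A$ is close to a star.}
Computing inner products with the functions $1_{x\in A}-p$ shows that $f_1=\frac{m-1}m\sum_xz_x(1_{x\in A}-p)$, and hence $w_1=\frac{m-1}m\sum_xz_x^2$. Fix a point $x$ with $z_x$ maximal. By \eqref{eqv},
$$1-\xi\le\sum_yz_y^2\le z_x\sum_yu_y+\sum_yv_y^2\le z_xI+I^2/\ell,$$
so $z_x\ge1-\xi$. Let $1-\alpha$ and $\gamma$ be the densities of $\A$ among the sets containing and avoiding $x$, respectively. Then $\gamma\le1-z_x\le\xi$. If $c$ is small enough, then with $u=2r+3$ we have
$$\gamma\le Z^{-10}\le(p/2)^u\le(\ell)_u/(m-1)_u.$$

\medskip\noindent{\it Step 5: the contradiction.}
Averaging $\mu(\A(S))>q$ over the $r$-sets avoiding $x$ gives $q(1-\alpha)+(1-q)\gamma>q$, that is, $(m-\ell)\gamma>(\ell-r)\alpha$. Apply Lemma \ref{lem_kk}(b) to the link of $x$ with parameter $0$, and to the members avoiding $x$ with parameter $u$. Using $(m-\ell-1)(\ell+1)\ge(m-\ell)(\ell-1)$, we find
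\begin{align*}
m\big(\mu(\A)+\mu(\nabla\A)\big)&\ge(2\ell+1)(1-\alpha)+(m-\ell)\gamma+\frac{(m-\ell-1)(\ell+1)}{\ell-2r-2}\gamma\\
&\ge(2\ell+1)(1-\alpha)+(m-\ell)\gamma\Big(2+\frac{2r+1}{\ell-2r-2}\Big)\\
&\ge(2\ell+1)\Big(1-\alpha+\frac{(m-\ell)\gamma}{\ell-r}\Big)>2\ell+1.
\end{align*}
This contradicts the hypothesis.
\end{proof}

We now apply the lemma repeatedly.

\begin{proof}[Proof of Theorem \ref{thm_main}(ii)]
By part (i) and the theorem of Huang and Zhao, \eqref{ekr} holds when $n\ge2k+d$. Taking $C$ large, we may therefore assume that $k$ is large and $n\le3k$.

For $j\ge k$, let $\F_j$ be the family of $j$-sets containing a member of $\F$. Call $(j,i)$ {\it good} if some $i$-set $S$ has $\mu(\F_j(S))\le\frac{j-i}{n-i}$. We have to show that $(k,d)$ is good.

Suppose that $k\le j<n/2$, $i\le d$, and $(j+1,i)$ is good, as witnessed by $S$. Since $\nabla(\F_j(S))\subset\F_{j+1}(S)$, Lemma \ref{lem_kk}(a) shows that $(j,i)$ is good with the same witness. Hence Lemma \ref{lem_key} applies to $\F_j(S)$, and
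\begin{equation}\label{step}
(j,i+r)\text{ is good whenever } r\ge1\text{ and }\Big(\frac{3k}{j-i}\Big)^r\le k^c.
\end{equation}
Statement \eqref{step} also holds unconditionally for $j=\lceil n/2\rceil-1$ and $i=0$, because then $\mu(\F_j)+\mu(\F_{j+1})\le(2j+1)/n$. For even $n$ this follows from the EKR Theorem. For odd $n$ it holds because $\F_{j+1}$ contains no complement of a member of $\F_j$.

Let $h=\lfloor d/\log k\rfloor$, and for $0\le i<d$ put
$$\rho(i)=\frac{c\log k}{\log\big(3k/(k+h-i)\big)}.$$
This is decreasing in $i$. It is at least $1$ for large $k$, since $k+h-i\ge k-d+d/\log k\ge k/\log k$. Define $i_0=0$ and $i_\nu=\min\{d,\,i_{\nu-1}+\lfloor\rho(i_{\nu-1})\rfloor\}$, and let $N$ be the first index with $i_N=d$. For each $1\le\nu<N$, the terms $2/\rho(i)$ with $i_{\nu-1}\le i<i_\nu$ sum to at least $1$. Therefore
$$N-1\le\sum_{i<d}\frac2{\rho(i)}\le\frac2{c\log k}\sum_{i<d}\log\frac{3k}{k-i}\le\frac{2d\log(3e)}{c\log k}<\frac{5d}{c\log k}.$$
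Here we used that the increasing sequence $\log\frac{3k}{k-i}$, $0\le i<k$, has average $\log3+\frac1k\log\frac{k^k}{k!}\le\log(3e)$.

If $C\ge10/c+2$, then $N-1+h<n/2-k$, so $\lceil n/2\rceil-N\ge k+h$. By \eqref{step} and induction, $(\lceil n/2\rceil-\nu,i_\nu)$ is good for $\nu=1,\dots,N$. Finally, descending the remaining levels by Lemma \ref{lem_kk}(a) shows that $(k,d)$ is good.
\end{proof}

For the last part we pass to product measures. A {\it $\theta$-random} set $R_\theta\subset[n]$ contains each point independently with probability $\theta$, and $\mu_\theta(\mathcal G)=\PP(R_\theta\in\mathcal G)$. The sampling in Step 2 is a form of dependent random choice.

\begin{proof}[Proof of Theorem \ref{thm_main}(iii)]
Let $s=k-d$. By parts (i) and (ii), we may assume that $k$ is large, $n\le3k$ and $s\le k/\log^3k$. Put
$$w=320s\log k,\qquad p_0=w/n=o(1/\log k),\qquad\zeta=e^{-w/32}=k^{-10s}.$$
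Call a set {\it small} if it has at most $6w$ points. For $\theta\le3p_0$, the set $R_\theta$ is small with probability at least $1-\zeta$.

Suppose that \eqref{ekr} fails, and let $\U$ be the intersecting family of all sets containing a member of $\F$. Given a $d$-set $S$ and $j\ge s$, Lemma \ref{lem_kk}(a) shows that at least a proportion $j/(n-d)$ of the $j$-sets $R\subset[n]\setminus S$ satisfy $S\cup R\in\U$. For $\theta\ge p_0/2$ we have $\PP(|R_\theta\setminus S|<s)\le\zeta$. Hence for such $\theta$,
\begin{align}
\PP(X\cup R_\theta\in\U)&\ge\theta-\zeta\qquad\text{if }|X|\ge d,\label{H1}\\
\PP(Y\setminus R_\theta\notin\U)&\ge\theta-\zeta\qquad\text{if }|Y|\le n-d,\label{H2}
\end{align}
where \eqref{H2} follows from \eqref{H1} by taking complements. We apply these only to sets of size $n/2+O(w\log k)$, with an implied constant independent of $C$. The size conditions therefore hold if $C$ is large.

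\medskip\noindent{\it Step 1: an almost minimal set.}
Let $\varepsilon\le1/32$ be a positive constant, to be fixed in Step 3. Write $\Phi(X,\pi)=\PP(X\cup R_\pi\in\U)$, and start with $|X|=\lfloor n/2\rfloor$ and $\pi=p_0$. As long as some small $K$ satisfies
$$\Phi\big(X\setminus K,(1-2\pi)\pi\big)<(1-\varepsilon)\Phi(X,\pi),$$
replace $(X,\pi)$ by $(X\setminus K,(1-2\pi)\pi)$. During the first $O(\log k)$ steps we have $\pi=(1-o(1))p_0$, and so $\Phi(X,\pi)\ge1/k$ by \eqref{H1}. Thus the process stops within $\varepsilon^{-1}\log k$ steps.

For the final pair, put $p=(1-2\pi)\pi$, $\Phi=\Phi(X,\pi)$ and $\R=\{R:X\cup R\in\U\}$. Then $p\ge p_0/2\ge10/k$, $\Phi\ge p/2$, and $(1-\varepsilon)\Phi\le\mu_p(\R)\le\Phi$. Moreover,
\begin{equation}\label{min}
\PP\big(R_p\in\R,\ (X\setminus K)\cup R_p\notin\U\big)\le\varepsilon\Phi\qquad\text{for every small }K.
\end{equation}

\medskip\noindent{\it Step 2: many sets block $\R$.}
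Consider the upward closed family
$$\K=\big\{K:\PP\big((X\cup R_\pi)\setminus K\in\U\big)\le\Phi/8\big\}.$$
Let $Y$ be the union of $X$ and $r=\lceil16\log k\rceil$ independent copies of $R_\pi$, each conditioned to lie in $\R$. All copies are small with probability at least $1-rk\zeta$. For fixed $K\notin\K$ we have $\PP(Y\setminus K\notin\U)\le(7/8)^r\le k^{-2}$. Averaging \eqref{H2} over $Y$ therefore gives $\mu_\kappa(\K)\ge p/2$ for every $\kappa\in[p,2p]$.

Since $p\log(1/p)=o(1)$, the measure of $\K$ cannot double at each term of the sequence $p(1-p)^{-i}$ in this interval. So we can fix $\kappa\in[p,2p]$ such that $\kappa'=\kappa/(1-p)$ satisfies $\mu_{\kappa'}(\K)\le2\mu_\kappa(\K)$.

Let $R$ be $p$-random, let $K'$ be $\kappa'$-random and independent of $R$, and set $K=K'\setminus R$. Then $K$ is $\kappa$-random. Given $K$, the set $R$ contains each point outside $K$ independently with probability $p/(1-\kappa)\le\pi$. Split according to whether $(X\cup R)\setminus K=(X\setminus K')\cup R$ lies in $\U$. The definition of $\K$ bounds the first case. In the second case we use \eqref{min} and the fact that $K\in\K$ implies $K'\in\K$. This gives
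$$\PP(K\in\K,\,R\in\R)\le\frac\Phi8\mu_\kappa(\K)+\varepsilon\Phi\mu_{\kappa'}(\K)+\zeta\le\frac\Phi4\mu_\kappa(\K).$$
By Markov's inequality, $G(K)=\PP(R\in\R\mid K)$ is at most $\Phi/2$ with probability at least $p/4$.

\medskip\noindent{\it Step 3: an influential point.}
Let $a_y=\PP(R+y\in\R,\,R-y\notin\R)$, and let $x$ maximize $a_x$. Expand the indicator of $\R$ in the orthogonal basis of products $\prod_{y\in T}(1_{y\in R}-p)$. Its linear part is $\sum_ya_y(1_{y\in R}-p)$, so $p(1-p)\sum_ya_y^2\le\Phi$. The pairs $(1_{y\in R},1_{y\in K})$ are independent, and
$$\E[1_{y\in R}-p\mid K]=-\frac p{1-\kappa}(1_{y\in K}-\kappa).$$
So conditioning on $K$ keeps the basis functions orthogonal, and multiplies their squared norms by $\big(\frac{p\kappa}{(1-p)(1-\kappa)}\big)^{|T|}$. It follows that
$$G(K)=\mu_p(\R)-\frac p{1-\kappa}Q+Q',\qquad Q=\sum_ya_y(1_{y\in K}-\kappa),$$
where $\E Q'^2=O(p^4\Phi)$ and
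$$\E Q^4\le3\Big(\kappa\sum_ya_y^2\Big)^2+\kappa\sum_ya_y^4=O(\Phi^2+a_x^2\Phi).$$
If $G(K)\le\Phi/2$, then $|Q|\ge\Phi/(8p)$ or $|Q'|\ge\Phi/8$. Hence
$$\frac p4\le O\Big(\frac{p^4}{\Phi^2}+\frac{a_x^2p^4}{\Phi^3}+\frac{p^4}\Phi\Big)=O(p^2)+O\Big(\frac{a_x^2p^3}{\Phi^2}\Big).$$
Thus $a_x\ge c_1\Phi/p$ for a constant $0<c_1\le1/16$ that does not depend on $\varepsilon$. In particular $x\notin X$. Fix $\varepsilon=c_1/2$. Conditioning on $x\in R_p$ in \eqref{min}, we obtain for every small $K$
\begin{equation}\label{boost}
\PP\big((X\setminus K)\cup R_p\cup\{x\}\in\U\big)\ge a_x-\varepsilon\Phi/p\ge c_1/4.
\end{equation}

\medskip\noindent{\it Step 4: repeated squaring.}
For $W\subset X$ with $|W|\ge d$, define
$$\alpha(W,\theta)=\PP\big((W\cup R_\theta)+x\notin\U\big),\qquad\gamma(W,\theta)=\PP\big((W\cup R_\theta)-x\in\U\big).$$
The function $\gamma$ is increasing in both arguments, and $\alpha$ is decreasing. We have
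\begin{equation}\label{ag}
p\,\alpha(W,p)\le\gamma(W,p)+\zeta,\qquad\gamma(W,p)\ge p^s.
\end{equation}
The first inequality follows from \eqref{H1}. The second holds because the link of a $d$-subset of $W$ is larger than a star, and so has a member avoiding $x$.

Call $W$ {\it $\eta$-robust} if $\alpha(W\setminus K,p)\le\eta$ for every small $K$. By \eqref{boost}, $X$ is $\eta_0$-robust with $\eta_0=1-c_1/4$. Choose an integer $L=O(\log k)$ with $\eta_0^{L-2}\le k^{-3}$. Since $R_{Lp}$ stochastically contains the union of $L$ independent copies of $R_p$, we have $\alpha(W,Lp)\le\alpha(W,p)^L$.

Suppose that $W$ is $\eta$-robust, where $\eta\le\eta_0$. Apply \eqref{H2} with $\theta=p$ to $Y=(W\cup R_{2Lp})+x$, and average over $Y$. Note that $|R_{2Lp}|\le4Lw$ with probability at least $1-\zeta$. Deleting a $p$-random set from $Y$ removes $x$ with probability $p$. On the other points, the result is distributed as $(W\setminus K')\cup R_\lambda$, where $\lambda=2Lp(1-p)\ge Lp$ and $K'$ is an independent $\frac p{1-\lambda}$-random set. Therefore
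$$p\big(1-\E\gamma(W\setminus K',\lambda)\big)+(1-p)\E\alpha(W\setminus K',\lambda)\ge p-2\zeta.$$
As $K'$ is small with probability at least $1-\zeta$, this gives $p\,\E\gamma(W\setminus K',p)\le\eta^L+3\zeta$. So for some small $K'$, the set $W'=W\setminus K'$ satisfies
$$k^{-2s}\le p\,\gamma(W',p)\le2\eta^L+6\zeta,$$
where the lower bound comes from \eqref{ag}. It follows that $\eta^L\ge\zeta$. Then \eqref{ag} shows that every small $K$ satisfies
$$\alpha(W'\setminus K,p)\le\frac{\gamma(W',p)+\zeta}p\le9k^2\eta^L\le\eta^2.$$
Thus $W'$ is $\eta^2$-robust. After $O(\log k)$ repetitions, starting from $X$, we reach an $\eta$-robust set with $\eta<\zeta$. This contradicts $\eta^L\ge\zeta$.
\end{proof}

\section{The constructions}\label{sec_con}

The first construction is a random version of the tribes function of Ben-Or and Linial \cite{bl}. It is inspired by Kalai's intersecting family, which compares runs of ones with runs of zeros (see \cite{kupdiv}, and \cite{ekn} for related families). The additional task here is to control every $d$-degree.

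\begin{proof}[Proof of Theorem \ref{thm_con}(i)]
Let $s=k-d$, $t=n-2k$ and $q=s/(n-d)$. The hypothesis forces $d,s\ge100\log k$, $k>3000$ and $n\le3k$. Put $w=\lceil12k\log k/s\rceil$, so that $w\le0.13k$ and $tw\le0.13d$.

Let $W_1,W_2,\dots$ be independent uniform $w$-subsets of $[n]$. Say that $W$ {\it decides} a $k$-set $A$ if $W\subset A$ or $W\cap A=\emptyset$. Put $A$ into $\F$ if the first term deciding $A$ is contained in $A$. This family is intersecting. Indeed, if $A,A'\in\F$ were disjoint, then each would be decided strictly before the other.

Fix a $d$-set $S$, and call a $w$-set $W$ {\it light} if $|W\setminus S|\ge6\log k$. Say that a $k$-set $A\supset S$ {\it wins} if the first light term deciding it is contained in it. Every $w$-set disjoint from $A$ is light, so winning sets belong to $\F$.

For a uniform $w$-subset $W$ of $A$, the hypergeometric variable $|W\setminus S|$ has mean at least $12\log k$. So $W$ is light with probability at least $1-k^{-3/2}$. Each $A\supset S$ therefore wins with the same probability $\theta$, where
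$$\frac{1-\theta}\theta\le\frac{\binom{k+t}w}{(1-k^{-3/2})\binom kw}\le\frac{e^{2tw/k}}{1-k^{-3/2}}\le e^{0.3d/k}\le1+\frac d{2k}.$$
On the other hand, $(1-q)/q>k/s\ge1+d/k$. Hence $\theta-q\ge d/(15k)>1/k$.

Since $s/(3k)\le q\le1/2$, the proportion of the sets $A\supset S$ decided by a given light set is at most
$$q^{6\log k}+(1-q)^w\le2k^{-4}=:\beta.$$
Define
$$X_i=\binom{n-d}s^{-1}\sum_A\big(\theta-1_{A\text{ wins}}\big),$$
where the sum runs over those $A\supset S$ for which $W_i$ is the first light deciding term. Then $X_i$ is determined by $W_1,\dots,W_i$, and $\E[X_i\mid W_1,\dots,W_{i-1}]=0$. Moreover $|X_i|\le\beta$ and $\sum_i|X_i|\le1$, so $\sum_iX_i^2\le\beta$. Almost surely, $\theta-\sum_iX_i$ is the proportion of winning sets.

Let $\lambda=1/(2k\beta)$. The products $\prod_{i\le N}(1+\lambda X_i)$ have mean $1$, and $1+x\ge e^{x-x^2}$ for $|x|\le1/2$. Letting $N\to\infty$, we obtain $\E\exp(\lambda\sum_iX_i)\le e^{\lambda^2\beta}$. Therefore
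$$\PP\big(\mu(\F(S))\le q\big)\le\PP\Big(\sum_iX_i\ge\frac1k\Big)\le e^{-\lambda/k+\lambda^2\beta}=e^{-k^2/8}.$$
There are at most $2^{3k}$ choices of $S$, so with positive probability $\mu(\F(S))>q$ for all of them.
\end{proof}

When $k-d$ is very small, a union bound is no longer available. We instead allow a sparse collection of exceptional sets and repair them afterwards. We use the Lov\'asz Local Lemma \cite{as}: if each of finitely many events has probability at most $\rho$ and is independent of all but at most $D$ others jointly, where $e\rho(D+1)\le1$, then with positive probability none occurs.

\begin{lemma}\label{lem_codeg}
For large $k$, there is an intersecting family $\F\subset\binom{[2k+1]}k$ with $\delta_{k-1}(\F)\ge k^{1/7}$.
\end{lemma}
\begin{proof}
Let $n=2k+1$, $j=\lceil k^{1/3}\rceil$, $M=\lceil k^{1/2}\rceil$ and $w=k-j$. Mark each $w$-set independently with probability $\pi$, where $\pi\binom{k+2}w=M/10$. Let $\F_0$ consist of the $k$-sets that contain a marked set and whose complement contains none.

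Let $T$ be a $(k-1)$-set. Call $T$ {\it poor} if it lies in fewer than $k^{1/7}$ members of $\F_0$, and {\it crowded} if its complement $T^c$ contains at least $M$ marked sets. Call $x\notin T$ {\it free} for $T$ if $(T+x)^c$ contains no marked set. If $T$ is not crowded, then all but at most $M(j+2)=o(k)$ points of $T^c$ are free for $T$.

For a $(k-1)$-set $S$, let $B_S$ be the event that $S$ is crowded, or that $S^c$ contains $M$ distinct $(k-1)$-sets that are poor and not crowded. The first alternative has probability at most $(e/10)^M\le e^{-M}$.

To bound the second, fix distinct $(k-1)$-sets $T_1,\dots,T_M\subset S^c$. For $x\in S$, let $\mathcal W_{i,x}$ consist of the $w$-sets $U+x$ such that $U$ is contained in $T_i$ but in no other $T_{i'}$. These families are pairwise disjoint. None of their members lies in any $T_{i'}^c$, since $|T_{i'}^c\setminus S|=3$. A random $(w-1)$-subset of $T_i$ misses a given point of $T_i$ with probability $j/(k-1)$, so
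$$\pi|\mathcal W_{i,x}|\ge\Big(1-\frac{Mj}{k-1}\Big)\pi\binom{k-1}{w-1}=(1-o(1))\frac M{10}\cdot\frac{(j+1)(j+2)(k-j)}{k(k+1)(k+2)}.$$
Hence $\mathcal W_{i,x}$ contains a marked set with probability at least $k^{-5/6}/20$.

Expose the marks inside $T_1^c,\dots,T_M^c$. If no $T_i$ is crowded, there are at least $Mk/2$ pairs $(i,x)$ with $x\in S$ free for $T_i$. Each such pair, independently, has a marked set in $\mathcal W_{i,x}$ with probability at least $k^{-5/6}/20$, and in that case $T_i+x\in\F_0$. By the Chernoff bound, the probability that all $T_i$ are poor and not crowded is at most $\exp(-Mk^{1/6}/320)$. There are at most $k^{3M}$ choices of $T_1,\dots,T_M$, so $\PP(B_S)\le2e^{-M}$.

The event $B_S$ depends only on the marks of sets $W$ with $|W\cap S|\le1$ or $|W\setminus S|\le3$. Each such $W$ is within Hamming distance $j+5$ of $S^c$ or of $S$. So $B_S$ shares a mark with at most $2(n+1)^{2j+10}=e^{o(M)}$ other events. By the Local Lemma, there is a marking for which no $B_S$ occurs. Then no set is crowded, and every $(k-1)$-set is disjoint from fewer than $M$ poor sets.

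Form $\F$ from $\F_0$ as follows. For each poor $S$, add all sets $S+x$ such that $x$ is free for $S$ and lies in every poor set disjoint from $S$. There are at least $k+2-M(j+2)-3M\ge k^{1/7}$ such $x$, so $\delta_{k-1}(\F)\ge k^{1/7}$.

No member of $\F$ is disjoint from a marked set, so every member of $\F$ meets every member of $\F_0$. Two added sets $S+x$ and $T+y$ also meet, because $S\cap T=\emptyset$ implies $x\in T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_con}(ii)]
Let $s=k-d$. If $s\ge k^{1/7}$, then $ds/k\ge\frac12\min\{d,s\}\ge100\log k$, and part (i) applies. Otherwise, take $\F$ from Lemma \ref{lem_codeg}. Averaging over the $(k-1)$-sets containing a given $d$-set $S$ gives
$$\mu(\F(S))\ge\frac{k^{1/7}}{k+2}>\frac s{k+1+s}=\frac{k-d}{n-d}.\qedhere$$
\end{proof}

\section{Concluding Remarks}\label{sec_rem}

Corollary \ref{cor} determines the order of $t(k,d)$ unless $k-d=o(k)$. In that range a factor $O(\log^3k)$ separates our bounds, and we have not been able to remove it. We also do not know whether $t(k,k-1)$ is unbounded.

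For $d=k-1$, a short argument saves a logarithm in Theorem \ref{thm_main}(iii): \eqref{ekr} holds whenever $n\ge2k+7\log n$. Suppose instead that $\delta_{k-1}(\F)\ge2$. Let $r=\lfloor n/2\rfloor-k+1$, so that $n(3/4)^r<1$, and fix disjoint sets $X_1,X_2$ of size $k-1+r$. Write $x\to_iy$ if $S+x\in\F$ for some $(k-1)$-set $S\subset X_i-y$. For $x\ne y$, the relations $x\to_1y$ and $y\to_2x$ cannot both hold, as they would give two disjoint members.

Consider the game in which the first player picks $x$ and the second picks $y$. If $x=y$, a fair coin decides the winner. Otherwise the first player wins exactly when $x\to_1y$. For any distribution $\nu$ on $[n]$, sampling $r$ points and choosing $S\subset X_i$ to avoid them shows that $\sum_x\nu(\{y:x\to_iy\})^r\ge2$. So two points $x$ satisfy $\nu(\{y:x\to_iy\})>3/4$, and one of them has $\nu(x)\le1/2$. Each player can thus answer any mixed strategy of the other and win with probability greater than $1/2$, contradicting the minimax theorem. Hence $2\le t(k,k-1)=O(\log k)$ for large $k$.

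We have made no attempt to optimize the constants. It would be interesting to know whether $\max_kt(k,d)\cdot(\log d)/d$ tends to a limit, and to find the smallest $d$ for which the conjecture of Huang and Zhang fails. For $d=3$, Theorem \ref{thm_main} leaves only the case $n=2k+1$ for finitely many $k$.

\appendix
\section{A technical lemma}\label{app}

\begin{lemma}\label{lem_tech}
Let $k>d\ge2$ and $n\ge2k+d-1$. Then for every odd $i$ with $1\le i\le k$,
$$\gamma_i:=\frac{(k)_i}{(n-k-1)_{i-1}}-\frac{(d)_i}{(n-d-1)_{i-1}}\le k-d.$$
\end{lemma}
\begin{proof}
We have $\gamma_1=k-d$, and direct calculation gives
$$\gamma_1-\gamma_3=\frac{(n-2)(n-3)(k-d)\big[3kd-(n-1)(2k+2d-n)\big]}{(n-k-1)_2\,(n-d-1)_2}.$$
The expression in square brackets is increasing in $n$ in our range. At $n=2k+d-1$ it equals $(d-2)(k-d-1)\ge0$. Hence $\gamma_3\le\gamma_1$.

Next, for $1\le i<k$,
$$\gamma_i-\gamma_{i+1}=\frac{(k)_i(n-2k)}{(n-k-1)_i}-\frac{(d)_i(n-2d)}{(n-d-1)_i}.$$
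Since $d<k$, the ratio of the second term to the first is nonincreasing in $i$. So once one of these differences is nonnegative, all later ones are. As $\gamma_3\le\gamma_1$, this happens at $i=1$ or $i=2$. Therefore $\gamma_i\le\gamma_3\le k-d$ for all $3\le i\le k$.
\end{proof}

\end{document}
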